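\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\St}{Q_{\mathsf{St}}}
\newcommand{\Res}{Q_{\mathsf{Res}}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\goto}{\mathsf{goto}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\ser}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof that Equivalence of\\
Deterministic One-Counter Automata is NL-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
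\noindent
B\"ohm, G\"oller and Jan\v{c}ar showed in 2013 that inequivalent
deterministic one-counter automata differ on a word of polynomial length,
so that their equivalence problem is NL-complete. We give a short,
self-contained proof with an explicit polynomial. A dimension count, one
determinant and the pigeonhole principle replace the geometric analysis of
the original proof.
\end{abstract}

\section{Introduction}

Whether two machines accept the same language is easy to decide for
deterministic finite automata and undecidable for pushdown automata. For
deterministic pushdown automata the question is decidable, by a deep theorem
of S\'enizergues~\cite{Sen01}, and even primitive recursive~\cite{Sti02}.

\emph{Deterministic one-counter automata (doca)} form a subclass whose exact
complexity is known. Valiant and Paterson~\cite{VP75} decided their
equivalence in time $2^{O(\sqrt{n\log n})}$. B\"ohm and
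G\"oller~\cite{BG11} proved $\NL$-completeness for real-time doca, which
have no $\varepsilon$-transitions, and B\"ohm, G\"oller and
Jan\v{c}ar~\cite{BGJ13} proved it for all doca. The general case is harder
because $\varepsilon$-transitions can empty the counter while computing its
residue modulo some number. Since different moduli can be used in different
states, the behaviour of a doca can depend on the counter with an
exponentially long period.

The core of~\cite{BGJ13} is a polynomial bound on shortest distinguishing
words, and we know of no other proof of this bound. That proof extends the
transition system of the doca by an exponentially large finite part. It uses
a normal form for shortest paths from~\cite{VP75} to confine pairs of
counter values to bunches of parallel lines, and examines each way in which
a path can leave a bunch. Finally it follows six-tuples of equivalence
levels along a path, to bound the gaps between the equivalence levels of
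zero configurations.

\medskip
\noindent{\bf Our contribution and overview.}
We prove the same theorem without the extended system, the normal form, the
lines, the six-tuples or the gaps. Section~\ref{s:defs} states the results.
Section~\ref{s:proof} considers one shortest distinguishing word, of length
$E$, for a doca with $k$ control states. After some preparation in
Section~\ref{s:shadows}, the argument has three steps.
\begin{enumerate}
\item On this word some counter reaches a value of about $E/k$ or more, at
a moment when its exact value still matters. This is a dimension count
(Section~\ref{s:high}).
\item If both counters of a pair of configurations grow in arithmetic
progression, then one of the first $4k^2$ pairs is as easy to distinguish as
any later pair. This follows from the rank of a Hankel matrix
(Section~\ref{s:prog}), and it is the main new ingredient.
\item A long climb at the average speed given by step~1 contains many
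removable loops with equal effects. Removing them one at a time yields a
progression that step~2 rules out (Section~\ref{s:climb}).
\end{enumerate}
Section~\ref{s:remarks} extends the bound to arbitrary initial counter
values. The Appendix transfers the results to doca with
$\varepsilon$-transitions and accepting states.

\medskip
\noindent{\bf Related work.}
We use no lemma of~\cite{BGJ13}, but we take several ideas from that paper:
the presentation of doca by resets, the comparison of a configuration with
a variant that does not reach zero (their \emph{independence level}), and
the removal of cycles to obtain a progression of pairs.
Proposition~\ref{p:prog} strengthens their bound on \emph{strange periodic
sequences}, which applies only to progressions that do not follow one of
their lines. Dropping this restriction is what makes the lines unnecessary.
The proof of Theorem~\ref{t:nl} and the plan of the Appendix also follow
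that paper.

The dimension count is of a kind familiar from weighted
automata~\cite{Sch61,Tze92}, as are Hankel matrices~\cite{Fli74}.
Substituting matrices for letters is standard in noncommutative identity
testing~\cite{BW05}; ours are a cyclic variant of the shift matrices
in~\cite{FS13}. Worrell~\cite{Wor13} used matrix substitution to replace the
division rings in the decidability proof for multitape
automata~\cite{HK91}. Rank arguments over noncommutative power series belong
to Cohn's theory~\cite{Coh06}, which we do not need. For real-time doca see
also~\cite{BGJ14}. The real-time proof, with its belts, has been adapted to
weighted models in~\cite{MPSS23,MPSS24}, and the polynomial bound for
general doca is used in the learning algorithm of~\cite{MPS25}.

\section{Definitions and results}\label{s:defs}

We write $\N=\{0,1,2,\dots\}$ and work with the model of~\cite{BGJ13}. A
\emph{doca} $\A$ consists of disjoint finite sets $\St$ and $\Res$ of
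\emph{stable} and \emph{reset} control states, a finite alphabet $\Sigma$,
and a set of \emph{rules}
\[
(p,a,g,q,j)\in\St\times\Sigma\times\{0,1\}\times(\St\cup\Res)\times\{-1,0,1\}.
\]
There is at most one rule for each $(p,a,g)$, and $j\ge0$ if $g=0$. Each
$s\in\Res$ comes with a \emph{period} $\per_s\in\{1,\dots,|\St|\}$ and a map
$\goto_s\colon\{0,\dots,\per_s-1\}\to\St$. Throughout, $k=|\St|+|\Res|$.

A \emph{configuration} $p(m)$ consists of a state $p\in\St$ and a counter
value $m\in\N$. A rule $(p,a,g,q,j)$ with $g=\min(m,1)$ gives the step
\[
p(m)\gt{a}
\begin{cases}
q(m+j) & \text{if } q\in\St,\\
r(0),\text{ where } r=\goto_q((m+j)\bmod\per_q), & \text{if } q\in\Res.
\end{cases}
\]
A step of the second kind is a \emph{reset}. Note that no step increases the
counter by more than one. We write $C\gt{w}D$ for a path labelled by
$w\in\Sigma^*$, and $L(C)$ for the set of words that label a path from $C$.

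A \emph{witness} for $(C,C')$ is a word in exactly one of $L(C)$ and
$L(C')$. The \emph{separation length} $\sep(C,C')$ is the length of a
shortest witness, or $\infty$ if there is none. It is at least $1$, and it
exceeds the equivalence level of~\cite{BGJ13} by one. The following facts
are immediate from the definition and from determinism.

\begin{observation}\label{o:basic}\hfill
\begin{enumerate}
\item For each $e\in\N$, the condition $\sep(C,C')>e$ defines an equivalence
relation.
\item If $C\gt{u}D$ and $C'\gt{u}D'$, then $\sep(C,C')\le|u|+\sep(D,D')$.
\end{enumerate}
\end{observation}

The problem \textsf{Doca-Eq} asks, for a doca $\A$ and $p,q\in\St$, whether
$L(p(0))=L(q(0))$. The next two theorems are those of~\cite{BGJ13}, where
the polynomial is left unspecified.

\begin{theorem}\label{t:poly}
In a doca with $k$ control states, $L(p(0))\neq L(q(0))$ implies
$\sep(p(0),q(0))\le 2^{34}k^{33}$.
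\end{theorem}

\begin{theorem}\label{t:nl}
\textsf{Doca-Eq} is $\NL$-complete.
\end{theorem}

\begin{proof}
As $\NL$ is closed under complement~\cite{Imm88,Sze88}, we may consider
inequivalence. An algorithm guesses a witness letter by letter, and stores
only the two current configurations and the number of letters read. By
Theorem~\ref{t:poly}, $O(\log k)$ bits suffice for these.

For hardness, take a directed graph with vertices $s,t$, and give each edge
its own letter. Two disjoint copies of the graph form a doca that never
changes its counter. Add a loop with a new letter at $t$ in one copy only.
The two copies of $s$ are inequivalent iff $t$ is reachable from $s$.
\end{proof}

\section{Proof of Theorem~\ref{t:poly}}\label{s:proof}

\emph{Convention.}
We fix a doca, two configurations $C_0,C'_0$ with counter value zero, and a
shortest witness $a_1\cdots a_E$ for them. Each of its proper prefixes can
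be read from both configurations. For a \emph{time} $t\in\{0,\dots,E-1\}$,
let $(C_t,C'_t)$ be the pair reached by $a_1\cdots a_t$. We call $C_t$ the
\emph{left} and $C'_t$ the \emph{right} configuration. Since the witness is
shortest,
\begin{equation}\label{e:level}
\sep(C_t,C'_t)=E-t .
\end{equation}
We also fix an integer $\Delta>E$ that is divisible by all periods $\per_s$.
Its size will not affect any estimate.

\subsection{Positive paths and shadows}\label{s:shadows}

A path is \emph{positive} if it has no reset and each of its steps starts at
a nonzero counter value. Adding an integer to all its counter values gives
another positive path, provided that the values stay in $\N$ and each step
still starts above zero.

Let $F^h_{pq}$ be the set of words that label a positive path from $p(h)$ to
$q(0)$; in particular $F^0_{pp}=\{\varepsilon\}$. A word is
\emph{$(p,h)$-safe} if it has no prefix in $\bigcup_q F^h_{pq}$.

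\begin{lemma}\label{l:split}
Let $p\in\St$, $h\in\N$ and $w\in\Sigma^*$.
\begin{enumerate}
\item If $w$ is not $(p,h)$-safe, there are unique $q,u,v$ with $w=uv$ and
$u\in F^h_{pq}$. For all $m\in\N$ we then have $w\in L(p(h+m))$ iff
$v\in L(q(m))$.
\item If $w$ is $(p,h)$-safe, the truth value of $w\in L(p(h+m))$ is
periodic in $m\in\N$, with a period that is at most $k$ and divides
$\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), uniqueness holds because the doca is deterministic and a positive
path cannot continue from zero. Shifting the path by $m$ gives
$p(h+m)\gt{u}q(m)$.

For (2), take the longest prefix of $w$ that labels a positive path from
$p(h)$. This path ends above zero. So either $w$ is exhausted, or the next
letter has no rule, or its rule enters a reset state $s$. The same happens
from every $p(h+m)$. In the first two cases the truth value is constant. In
the third, the configuration after the reset depends only on
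$m\bmod\per_s$.
\end{proof}

Words of length at most $E$ are $(p,\Delta)$-safe. Hence
\begin{equation}\label{e:far}
\sep(p(m),p(m'))>E\qquad
\text{if } m,m'\ge\Delta \text{ and } m\equiv m' \pmod\Delta .
\end{equation}
Adding $\Delta$ to a counter preserves all residues that a reset can test,
and puts zero out of reach for $E$ steps. We measure how soon this change
can be noticed.

\begin{definition}
The \emph{shadow} of $C=p(m)$ is $\widehat C=p(m+\Delta)$, and
$\ind(C)=\sep(C,\widehat C)$.
\end{definition}

\begin{lemma}\label{l:ind}\hfill
\begin{enumerate}
\item If $C\gt{u}D$ is positive, then $\ind(C)\le|u|+\ind(D)$.
\item If $c\ge1$, $m\ge kc$ and $\ind(p(m))<\infty$, then
$\ind(p(m-jc))<\ind(p(m))$ for some $j\in\{1,\dots,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\widehat C\gt{u}\widehat D$ and
Observation~\ref{o:basic}(2).

For (2), take a shortest witness for $(p(m),p(m+\Delta))$. By
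Lemma~\ref{l:split} it is not $(p,m)$-safe, and it has the form $uv$, where
$u\in F^m_{pq}$ and $v$ is a witness for $(q(0),q(\Delta))$. Consider the
first visits of the path $p(m)\gt{u}q(0)$ to the values
$m,m-c,\dots,m-kc$. Two of them have the same state, so the path has the
form
\[
p(m)\gt{u_1}r(h+jc)\gt{u_2}r(h)\gt{u_3}q(0),\qquad 1\le j\le k,
\]
where each step of $u_1$ starts above $h+jc$. Therefore
$p(m-jc)\gt{u_1}r(h)\gt{u_3}q(0)$ is positive. By (1),
$\ind(p(m-jc))\le|u_1u_3|+|v|<|uv|$.
\end{proof}

\subsection{A long witness climbs high}\label{s:high}

A configuration $C\in\{C_t,C'_t\}$ is \emph{active} at time $t$ if
$\ind(C)\le E-t$. Let $J$ be the largest counter value of a configuration
that is active at some time, and let $J=0$ if there is none.

\begin{lemma}\label{l:dim}
$E\le k(J+1)+k^3$.
\end{lemma}

\begin{proof}
Associate with each configuration $C$ the characteristic vector of $L(C)$
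over $\mathbb{Q}$, restricted to words of length at most $E$. Let $W$ be
spanned by the vectors of all $p(m)$ with $m\le J$ or $m\ge\Delta$. For
fixed $p$, consider the matrix whose rows are the vectors of $p(m)$ for
$m\ge\Delta$. By Lemma~\ref{l:split}(2), each column is periodic with some
period at most $k$. Such columns span a space of dimension at most
$1+2+\dots+k\le k^2$, which bounds the rank. Thus $\dim W\le k(J+1)+k^3$.

For each time $t$, replace those of $C_t,C'_t$ that are not active by their
shadows, and let $v_t\in W$ be the difference of the two resulting vectors.
The replacement changes nothing on words of length at most $E-t$.
By~\eqref{e:level}, the shortest words on which $v_t$ is nonzero therefore
have length exactly $E-t$. So $v_0,\dots,v_{E-1}$ are linearly independent.
\end{proof}

\subsection{Progressions are separated early}\label{s:prog}

The next proposition compares two views of a Hankel matrix. A late first
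minimum of the separation length makes its rank large. On the other hand,
Lemma~\ref{l:split} splits each entry into $O(k^2)$ products, and this keeps
the rank small.

\begin{proposition}\label{p:prog}
Let $p,q\in\St$ and $m,n,c,d\in\N$. The sequence
$\sep(p(m+ic),q(n+id))$, $i\in\N$, attains its minimum at some $i<4k^2$.
\end{proposition}

\begin{proof}
Let $\ell\ge1$ be the minimum, which we may assume finite, and let $y$ be
the first index at which it is attained.

\emph{Encoding languages by matrices.}
Take commuting variables $x_{a,s}$ for $a\in\Sigma$ and $s\in\Z/\ell\Z$. Let
$X_a$ be the $\ell\times\ell$ matrix with $x_{a,s}$ at position $(s,s+1)$
for each $s\in\Z/\ell\Z$, and with zeros elsewhere. For a word
$w=b_1\cdots b_e$ and a language $L$ put
\[
X_w=X_{b_1}\cdots X_{b_e},\qquad \ser{L}=\sum_{w\in L}X_w .
\]
The nonzero entries of $X_w$ are monomials of degree $|w|$. So $\ser{L}$ is
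a matrix over the integral domain of formal power series in the $x_{a,s}$
over $\Z$. If $|w|=\ell$, then $X_w$ is diagonal, and its $s$-th diagonal
entry $x_{b_1,s}\,x_{b_2,s+1}\cdots x_{b_\ell,s+\ell-1}$ determines $w$.
Define
\[
D_i=\ser{L(p(m+ic))}-\ser{L(q(n+id))},\qquad H=(D_{i+j})_{0\le i,j\le y}.
\]
Thus $H$ is a square matrix of size $(y+1)\ell$, given by blocks.

\emph{The matrix $H$ is nonsingular.}
By the choice of $\ell$, no $D_i$ contains a term of degree less than
$\ell$. Let $D_i^\circ$ and $H^\circ$ be the parts of degree $\ell$ of $D_i$
and $H$. By the choice of $y$, we have $D_i^\circ=0$ for $i<y$. The matrix
$D_y^\circ$ is diagonal, and all its diagonal entries are nonzero, because
distinct witnesses of length $\ell$ contribute distinct monomials. So
$H^\circ$ has the nonsingular block $D_y^\circ$ all along its antidiagonal
and zero blocks above it, whence $\det H^\circ\ne0$. This determinant is the
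homogeneous part of $\det H$ of degree $(y+1)\ell^2$, so $\det H\neq0$.

\emph{The rank of $H$ is at most $4k^2\ell$.}
Apply Lemma~\ref{l:split} with $h=ic$, and assign to each $(p,ic)$-safe word
one period $\pi\le k$ as in part (2). For $0\le\rho<\pi\le k$, let
$S^i_{\pi\rho}$ be the set of $(p,ic)$-safe words that have been assigned
$\pi$ and belong to $L(p(ic+m+\rho c))$. Let $I^j_{\pi\rho}$ be the
$\ell\times\ell$ identity matrix if $j\equiv\rho\pmod\pi$, and the zero
matrix otherwise. The two parts of the lemma give
\[
\ser{L(p(m+(i+j)c))}
=\sum_{r\in\St}\ser{F^{ic}_{pr}}\,\ser{L(r(m+jc))}
+\sum_{0\le\rho<\pi\le k}\ser{S^i_{\pi\rho}}\,I^j_{\pi\rho}.
\]
There are at most $k+k^2\le 2k^2$ summands. In each, the first factor does
not depend on $j$ and the second does not depend on $i$. The same holds for
$q(n+(i+j)d)$. Hence $D_{i+j}=\sum_{\nu=1}^{4k^2}A_{i\nu}B_{\nu j}$ for
suitable $\ell\times\ell$ matrices $A_{i\nu}$ and $B_{\nu j}$. That is,
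$H=AB$ for a matrix $A$ with $4k^2\ell$ columns.

Comparing the two claims over the field of fractions, we get $y+1\le4k^2$.
\end{proof}

We also need to allow a decreasing right counter. In that case we read the
progression backwards, and use~\eqref{e:far} to make the left counter
increase as well. From now on,
\[
z=5k^2 .
\]

\begin{corollary}\label{c:prog}
Let $c\ge1$ and $d\in\Z$, and let $P_i=p(m+ic)$ and $P'_i=q(n+id)$ be
configurations for $0\le i\le z$. If $\ind(P_z)\le\sep(P_z,P'_z)\le E$, then
$\sep(P_i,P'_i)\le\sep(P_z,P'_z)$ for some $i<z$.
\end{corollary}

\begin{proof}
For $d\ge0$ this follows from Proposition~\ref{p:prog}. Let $d<0$, and
suppose that the conclusion fails. Put $\mu=\min_{0\le i\le z}\ind(P_i)$,
and write $C\approx C'$ for the equivalence $\sep(C,C')>\mu$. By
Lemma~\ref{l:ind}(2), the minimum $\mu$ is not attained at any $i\ge k$. In
particular $\mu<\ind(P_z)\le\sep(P_z,P'_z)\le E$, and so $P_i\approx P'_i$
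for all $i\le z$.

Let $G_i=p(m+ic+\Delta+(z-i)c\Delta)$. By~\eqref{e:far} we have
$G_i\approx\widehat{P_i}$. Consequently
\begin{equation}\label{e:swap}
G_i\approx P'_i\iff\widehat{P_i}\approx P_i\iff\ind(P_i)>\mu .
\end{equation}
Listed in the order $i=z,z-1,\dots,0$, the pairs $(G_i,P'_i)$ begin a
progression with the nonnegative increments $c(\Delta-1)$ and $-d$. The
first $4k^2$ of them have $i\ge k$, and so satisfy $G_i\approx P'_i$. By
Proposition~\ref{p:prog}, all of them do. Then~\eqref{e:swap} gives
$\ind(P_i)>\mu$ for all $i\le z$, contrary to the definition of $\mu$.
\end{proof}

\subsection{High climbs are slow}\label{s:climb}

If $J=0$, Lemma~\ref{l:dim} proves the theorem. Otherwise we may assume by
symmetry that, at some time $T$, the left configuration is active and has
counter value $J$. For each $h\in\{1,\dots,J\}$, \emph{mark} the last time
in $[0,T]$ at which the left counter equals $h$. The counter starts at zero
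and grows by at most one per step. So these $J$ times exist and increase
with $h$, and the left counter is at least $h$ from the $h$-th marked time
until $T$. In particular, the left path from any marked time $t$ to $T$ is
positive, and Lemma~\ref{l:ind}(1) gives
\begin{equation}\label{e:active}
\ind(C_t)\le(T-t)+(E-T)=\sep(C_t,C'_t).
\end{equation}

A \emph{loop} is a pair of marked times $s<t$ such that $C_s,C_t$ have the
same state and $C'_s,C'_t$ have the same state. Its \emph{effect} $(c,d)$
records the changes of the left and the right counter from $s$ to $t$. We
always have $1\le c\le t-s$.

\begin{lemma}\label{l:loops}
There are no $z$ loops $s_1<t_1\le s_2<t_2\le\dots\le s_z<t_z$ with a common
effect $(c,d)$ such that $d=0$ or the right counter exceeds $z|d|$
throughout $[s_1,t_z]$.
\end{lemma}

\begin{proof}
Suppose there are, and let $(p(m),q(n))$ be the pair at time $t_z$. For
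$1\le j\le z$, obtain $w_j$ from $a_1\cdots a_{t_z}$ by deleting the factors
read during the first $j$ loops. We claim that $w_j$ leads from $(C_0,C'_0)$
to $(p(m-jc),q(n-jd))$.

Loops preserve both states. So it suffices to check that the steps from
time $t_i$ to time $t_z$ remain valid when the counters are shifted by
$(-ic,-id)$, for each $i\le j$. During this time the left counter is at
least $1+ic$, so the left path is positive before and after the shift. The
right counter is not shifted if $d=0$. If $d\ne0$, it exceeds $z|d|$, so the
right path is also positive before and after the shift. This proves the
claim.

By Observation~\ref{o:basic}(2), for $1\le j\le z$ we now have
\[
\sep(p(m-jc),q(n-jd))\ge E-|w_j|>E-t_z=\sep(p(m),q(n)).
\]
In view of~\eqref{e:active}, this contradicts Corollary~\ref{c:prog}.
\end{proof}

It remains to show that marked times must be sparse if they are to avoid
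such loops. Put
\[
U=4k^3,\qquad M=8kzU^3,\qquad V=8k^3M .
\]

\begin{lemma}\label{l:slow}
$J\le\dfrac{3E}{4k}+zV^2+V+M$.
\end{lemma}

\begin{proof}
Call a marked time \emph{low} if the right counter is less than $2M$ at that
time, and \emph{high} otherwise.

\emph{Low times.}
Divide $\{0,\dots,E-1\}$ into $\lceil E/V\rceil$ intervals of at most $V$
times each. At a low time there are at most $2k^2M=V/(4k)$ possibilities for
the left state together with the right configuration. So an interval with
more than $V/(4k)$ low times contains a loop with effect $(c,0)$, where
$1\le c<V$. By Lemma~\ref{l:loops}, each $c$ arises in fewer than $z$
intervals, so there are fewer than $zV$ such intervals. The number of low
times is thus at most
\[
\lceil E/V\rceil\cdot\frac{V}{4k}+zV\cdot V\le\frac{E}{4k}+V+zV^2 .
\]

\emph{High times.}
Now divide $\{0,\dots,E-1\}$ into $\lceil E/M\rceil$ intervals of at most
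$M$ times each. Take one that contains a high time, and let $Y$ be its
initial part, up to and including its last high time. The right counter
grows by at most one per step, so it exceeds $M$ throughout $Y$. In
particular it is not reset within $Y$.

Divide $Y$ into at most $M/U$ blocks of at most $U$ consecutive times. A
block with more than $k^2$ marked times contains a loop whose effect
satisfies $1\le c<U$ and $|d|<U$. There are fewer than $2U^2$ such effects,
and $z|d|\le M$ for each of them. By Lemma~\ref{l:loops}, there are fewer
than $2zU^2$ such blocks. So the number of marked times in $Y$ is at most
\[
\frac MU\cdot k^2+2zU^2\cdot U=\frac{M}{4k}+\frac{M}{4k}.
\]
Altogether there are at most $\lceil E/M\rceil\cdot M/(2k)\le E/(2k)+M$ high
times. Adding the two bounds proves the lemma.
\end{proof}

Lemmas~\ref{l:dim} and~\ref{l:slow} give
\[
E\le k(J+1+k^2)\le\tfrac34E+k(zV^2+V+M+1+k^2)\le\tfrac34E+2kzV^2 .
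\]
As $V=5\cdot2^{12}k^{15}$, we conclude that
$E\le8kzV^2=1000\cdot2^{24}k^{33}<2^{34}k^{33}$. This proves
Theorem~\ref{t:poly}.\qed

\section{Additional remarks}\label{s:remarks}

The initial counter values were used only to define the marked times. If
they are at most $h_0$, we mark times only for $h_0<h\le J$, and
Lemma~\ref{l:slow} then bounds $J-h_0$. So any two inequivalent
configurations satisfy
\[
\sep(p(m),q(n))\le4k\max(m,n)+2^{34}k^{33}.
\]
We have not optimized the exponent, most of which comes from the pigeonhole
estimates in Lemma~\ref{l:slow}. It cannot be less than $2$, since a doca
may need quadratically many steps to reach a given zero configuration
(see~\cite{CCHPW19}).

\section*{Appendix (classical doca equivalence)}

A \emph{classical doca} has an initial state and accepting states, and has
no reset states. Its rules $(p,a,g,q,j)$ may have $a=\varepsilon$, but then
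there is no other rule for the same $p$ and $g$. A word is accepted if it
labels a path from the initial state, with counter zero, to an accepting
state. We reduce language equivalence of two classical doca to
\textsf{Doca-Eq}. We work in their disjoint union, which has $n$ states,
say.

The \emph{$\varepsilon$-run} from $p(m)$ is the maximal path of
$\varepsilon$-steps from $p(m)$. We need two facts about it.
\begin{itemize}
\item[(a)] If the counter exceeds $m+n$, the run is infinite. Indeed, of the
last visits to $m+1,\dots,m+n+1$ up to that moment, two have the same state.
The segment between them is positive and raises the counter, so it repeats
forever. Hence within $n(m+n+1)$ steps the run ends, repeats a
configuration, or completes such a segment. By then it has visited all the
states it will ever visit.
\item[(b)] For $m>n$, the first $n$ steps, as far as they exist, use rules
that do not depend on $m$. Either the run ends in fewer than $n$ steps, or
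these steps close a cycle of states. If the cycle does not lower the
counter, it repeats forever. If it lowers the counter by $\pi$, where
$1\le\pi\le n$, the run reaches zero. The set of states visited until then
does not depend on $m$, and the state in which zero is reached depends only
on $m\bmod\pi$.
\end{itemize}

The \emph{outcome} of an $\varepsilon$-run is $(r,f,m)$ if it ends in
$r(m)$, and $(\bot,f,0)$ if it is infinite. Here $f\in\{0,1\}$ tells whether
the run visits an accepting state. For $a\in\Sigma$, the
\emph{$a$-successor} of $(r,f,m)$ is the outcome of the $\varepsilon$-run
that follows the $a$-step from $r(m)$. It is $(\bot,0,0)$ if $r=\bot$ or
there is no such step. A word is accepted iff following its letters from the
outcome of the initial $\varepsilon$-run leads to a triple with $f=1$.

Put $B=n+2$, and represent $(r,f,m)$ by the stable state $(r,f,m\bmod B)$
with counter value $\lfloor m/B\rfloor$. By (a), both initial outcomes get
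counter value zero. If $m<B$, then by (a) the last component of the
$a$-successor is less than $2B$, so a rule with $g=0$ produces it. If
$m\ge B$, the counter exceeds $n$ after the $a$-step, if there is one. For
given $r$ and $a$, fact (b) then leaves two possibilities.
\begin{itemize}
\item The successor is $(r',f',m+x)$, where $r',f',x$ do not depend on $m$
and $|x|\le n$. A rule with $g=1$ and a stable target produces it.
\item The successor depends only on $m\bmod\pi$ for some $\pi\le n$
(possibly $\pi=1$), and by (a) its last component is at most $n$. As
$m\bmod\pi$ is determined by $m\bmod B$ and $\lfloor m/B\rfloor\bmod\pi$, a
reset with period $\pi$ produces it.
\end{itemize}
A reset state needs to record only $m\bmod B$ and the target and counter
change of the $a$-step, or the absence of that step. So there are $O(n^2)$
control states in all. Finally, add a letter $\#$ that leads from each
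stable state with $f=1$ to a new stable state without rules.

If a classical doca accepts $K$, then the configuration $C$ representing its
initial outcome has $L(C)=\Sigma^*\cup K\#$. All rules and reset maps are
found by simulating $\varepsilon$-runs from counter values $O(n^2)$, which
by (a) takes logarithmic space. Thus inequivalent classical doca differ on a
word of length $O(n^{66})$, and their equivalence problem is in $\NL$. The
hardness proof of Theorem~\ref{t:nl} applies with all states accepting.

\end{document}
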